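\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\SO}{\textup{SO}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[An elementary proof of anisotropic density theorems]{An elementary proof of the density theorems for anisotropic point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} proved that sets of positive upper Banach density contain all large anisotropic dilates of simplices, of rectangular boxes, and of distance trees. We obtain his three theorems, in the same dimensions, from one short argument. It uses the inequalities of Cauchy--Schwarz and Jensen and the continuity of translations in $\textup{L}^1$, and it needs no Fourier transform, singular integral estimate, or regularity lemma. The main idea is to give every factor of a product configuration its own scale. A model count is then monotone in each scale, hence convergent, and the true factors can be inserted one at a time without changing the limit. The argument covers arbitrary products of simplices and requires no relation between the large parameters.
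\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of previous results}
We are concerned with finite patterns that occur at every large scale in a measurable set $A\subseteq\R^d$ whose \emph{upper Banach density}
\[ \overline{\delta}(A):=\limsup_{R\to\infty}\sup_{z\in\R^d}\frac{|A\cap(z+[0,R]^d)|}{R^d} \]
is positive. The subject began with a theorem of Furstenberg, Katznelson, and Weiss \cite{FKW}, also proved by Falconer and Marstrand \cite{FM}: in the plane such a set realizes all large distances. Quas \cite{Q} later found a proof by the second moment method. Bourgain \cite{B} passed from pairs of points to simplices:
\begin{itemize}
\item[] \emph{If $\Delta$ is a non-degenerate simplex with $d\geq2$ vertices, then a set of positive upper Banach density in $\R^d$ contains isometric copies of all large dilates of $\Delta$.}
\end{itemize}
Lyall and Magyar \cite{LM18} gave short direct proofs of this result, combining Fourier decay of spherical measures with the uniform distribution of $A$ in cubes of nearly maximal density.

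Cartesian products have required much more work. Lyall and Magyar treated two factors by a density increment argument \cite{LM18}, and then used weak hypergraph regularity to prove the following \cite{LM22}:
\begin{itemize}
\item[] \emph{If $\Delta_m$ is a non-degenerate simplex with $d_m\geq2$ vertices, then a set of positive upper Banach density in $\R^{d_1}\times\cdots\times\R^{d_p}$ contains isometric copies of all large dilates of $\Delta_1\times\cdots\times\Delta_p$.}
\end{itemize}
Another approach originates with Cook, Magyar, and Pramanik \cite{CMP} and rests on estimates for multilinear singular integrals. It was applied to boxes by Durcik and Kova\v{c} \cite{DK21,DK22}, and to products of simplices in the unit cube by Durcik and Stip\v{c}i\'{c} \cite{DS}. Among flexible patterns, trees were covered in \cite{LM20} and planar hypercube graphs in \cite{KP}.

Kova\v{c} \cite{K} allowed different edges of a pattern to grow as different powers of the size parameter. His proofs follow the second approach. They use the heat flow, Fourier decay, domination by superpositions of Gaussians, maximal and square function estimates, and pigeonholing among lacunary scales. Our aim is to prove his theorems without any of these.

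\subsection{Statements of the results}
Fix a positive integer $n$ and positive numbers $a_1,\ldots,a_n,b_1,\ldots,b_n$. The first three statements are Theorems 1--3 of \cite{K}. In each of them $\lambda_0$ may depend on $A$ and on the data describing the pattern.

\begin{theorem}\label{thm:simplices}
Let $u_1,\ldots,u_n\in\R^n$ be linearly independent unit vectors and let $A\subseteq\R^{n+1}$ be measurable with $\overline{\delta}(A)>0$. There is $\lambda_0>0$ such that, whenever $\lambda\geq\lambda_0$, the set $A$ contains points $x,x+y_1,\ldots,x+y_n$ with
\[ y_k\cdot y_l=\lambda^{a_k+a_l}\,b_kb_l\,u_k\cdot u_l\quad\text{for }1\leq k,l\leq n. \]
\end{theorem}

\begin{theorem}\label{thm:boxes}
Let $A\subseteq(\R^2)^n$ be measurable with $\overline{\delta}(A)>0$. There is $\lambda_0>0$ such that, whenever $\lambda\geq\lambda_0$, the set $A$ contains a product
\[ \{x_1,x_1+y_1\}\times\cdots\times\{x_n,x_n+y_n\} \]
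with $x_k,y_k\in\R^2$ and $|y_k|=\lambda^{a_k}b_k$ for $1\leq k\leq n$.
\end{theorem}

\begin{theorem}\label{thm:trees}
Let $\mathcal{T}$ be a tree with edges labeled $1,\ldots,n$ and let $A\subseteq\R^2$ be measurable with $\overline{\delta}(A)>0$. There is $\lambda_0>0$ such that, whenever $\lambda\geq\lambda_0$, the set $A$ contains distinct points $x_v$, indexed by the vertices of $\mathcal{T}$, with $|x_v-x_w|=\lambda^{a_k}b_k$ if the edge $k$ joins $v$ and $w$.
\end{theorem}

All three follow in a few lines from a statement in which the lengths are unrelated to each other. Take integers $d_1,\ldots,d_p\geq2$. For each $m$ fix linearly independent unit vectors $u_{m,1},\ldots,u_{m,d_m-1}\in\R^{d_m}$, and for $t\in(0,\infty)^{d_m-1}$ put
\[ \Delta_m(t):=\{0,\,t_1u_{m,1},\,\ldots,\,t_{d_m-1}u_{m,d_m-1}\}. \]

\begin{theorem}\label{thm:products}
Let $A\subseteq\R^{d_1}\times\cdots\times\R^{d_p}$ be measurable with $\overline{\delta}(A)>0$. There is $\tau>0$ such that, for any choice of $t^m\in[\tau,\infty)^{d_m-1}$, $1\leq m\leq p$, the inclusion
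\[ \big(x_1+U_1\Delta_1(t^1)\big)\times\cdots\times\big(x_p+U_p\Delta_p(t^p)\big)\subseteq A \]
holds for all $(x_m,U_m)_{m=1}^p$ in a subset of positive measure of $\prod_m(\R^{d_m}\times\SO(d_m))$.
\end{theorem}

This also contains the product theorem quoted above. An anisotropic version of that theorem was proposed as a problem in \cite[Section~1]{DS}, and we have not found Theorem~\ref{thm:products} in the literature.

\subsection{General scheme of the approach}
We compare a randomly placed simplex in $\R^d$ with a \emph{cluster} of size $r$, by which we mean $d$ independent points in a randomly chosen cube of a grid of mesh $r$. By convexity, the probability that a cluster lies in a given set decreases as $r$ runs through the powers of $2$. Proposition~\ref{prop:one} shows that, if this probability is nearly the same for a small and a large value of $r$, then it also approximates the probability for every simplex of intermediate size.

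For a product of $p$ clusters of sizes $r_1,\ldots,r_p$, the probability decreases in each $r_m$ separately. It therefore has a limit $M$ as all the sizes grow, regardless of their ratios, and $M>0$ by Jensen's inequality. We then exchange the clusters for simplices, one factor at a time. The cost of the $m$-th exchange is controlled by the difference of two probabilities that involve only $m-1$ simplices. By induction both tend to $M$, so the cost tends to zero. The induction closes because the size of one factor can be varied while the other factors stay as they are.

Several ingredients are borrowed. The splitting into structured, error, and uniform parts in Section~\ref{sec:one} goes back to Bourgain \cite{B}, and averages over nested grids are used for these problems in \cite{LM22,K}. In Subsection~\ref{subsec:uniform} we rotate one vertex and apply Cauchy--Schwarz to reach a chord of a circle, as in the second proof of Bourgain's theorem in \cite[Section~3]{LM18}. That proof continues with Fourier analysis, whereas we only use that a random chord has a density. The lower bound \eqref{eq:lower} is standard; see \cite[Section~3]{DS}. For boxes, our monotonicity is a counterpart of the positivity of the Gaussian forms in \cite[Subsection~2.2]{K}, and $M$ is analogous to a power of Host's box seminorm \cite{H}. What we add is the induction over factors with decoupled scales, which takes the place of hypergraph regularity and of singular integral estimates. No result from these papers is assumed.

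\subsection{Organization of the paper}
Section~\ref{sec:notation} records two inequalities for grid averages. Section~\ref{sec:one} deals with one simplex and Section~\ref{sec:products} proves Theorem~\ref{thm:products}. Theorems~\ref{thm:simplices}--\ref{thm:trees} are deduced in Section~\ref{sec:deductions}, and Section~\ref{sec:closing} comments on the scope of the method.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{Basic notation}
All functions are real-valued and Borel. The symbol $\fint$ denotes an average, and integrals over rotation groups are taken with respect to the Haar probability measure. The letters $r,s,R$ always stand for numbers in $\{1,2,4,8,\ldots\}$. An \emph{$r$-cube} is a set $r(k+[0,1)^d)$ with $k\in\mathbb{Z}^d$. Once $d\geq2$ and $R$ are given, we write $Q:=[0,R)^d$.

\subsection{Conditional expectations}
Let $\E_rF$ be the function that, on each $r$-cube, equals the average of $F$ over that cube. For $F\colon\R^d\to[0,1]$ vanishing outside $Q$ and for $r\leq R$ define
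\[ \cC_r(F):=\fint_Q(\E_rF)^d. \]
Our first inequality is
\begin{equation}\label{eq:convex}
\cC_r(F)-\cC_s(F)\geq\fint_Q|\E_rF-\E_sF|^d\quad\text{for }r\leq s\leq R.
\end{equation}
Indeed, numbers $\alpha,\beta\geq0$ satisfy
\[ \alpha^d-\beta^d-d\beta^{d-1}(\alpha-\beta)=(\alpha-\beta)^2\sum_{i=0}^{d-2}(i+1)\beta^i\alpha^{d-2-i}\geq|\alpha-\beta|^d, \]
because the sum is at least $\max\{\alpha,\beta\}^{d-2}$. Take $\alpha=\E_rF$, $\beta=\E_sF$, and note that $\beta^{d-1}(\alpha-\beta)$ has integral zero over each $s$-cube. In particular, $\cC_r(F)$ is nonincreasing in $r$, and
\begin{equation}\label{eq:jensen}
\cC_r(F)\geq\cC_R(F)=\Big(\fint_QF\Big)^d.
\end{equation}

Second, if $|H|\leq1$, $\E_rH=0$, and $\varphi\in\textup{L}^1(\R^d)$, then
\begin{equation}\label{eq:cancel}
\Big|\int_{\R^d}H\varphi\Big|\leq2^d\sup_{h\in[-r,r]^d}\|\varphi(\cdot+h)-\varphi\|_{\textup{L}^1}.
\end{equation}
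To see this, write $\int H\varphi=\int H(\varphi-\E_r\varphi)$ and integrate the pointwise bound
\[ |\varphi(z)-\E_r\varphi(z)|\leq r^{-d}\int_{[-r,r]^d}|\varphi(z+h)-\varphi(z)|\dd h. \]

\section{A single simplex}
\label{sec:one}
Fix linearly independent unit vectors $u_1,\ldots,u_{d-1}\in\R^d$. For $t\in(0,\infty)^{d-1}$ define the counting form
\[ \cS_t(F_0,\ldots,F_{d-1}):=\fint_Q\int_{\SO(d)}F_0(x)\prod_{l=1}^{d-1}F_l(x+t_lUu_l)\dd U\dd x, \]
and abbreviate $\cS_t(F):=\cS_t(F,\ldots,F)$.

\begin{proposition}\label{prop:one}
There is a function $\omega$ on $(0,\infty)$, depending only on $u_1,\ldots,u_{d-1}$ and tending to $0$ at infinity, such that
\[ |\cS_t(F)-\cC_s(F)|\leq\frac{2dT}{s}+d\big(\cC_r(F)-\cC_s(F)\big)^{1/d}+d\,\omega\Big(\frac{\tau}{r}\Big) \]
for all $r\leq s\leq R$, all $0<\tau\leq T$, all $t\in[\tau,T]^{d-1}$, and all $F\colon\R^d\to[0,1]$ vanishing outside $Q$.
\end{proposition}

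We will show that
\begin{equation}\label{eq:structured}
|\cS_t(F,\E_sF,\ldots,\E_sF)-\cC_s(F)|\leq 2dT/s
\end{equation}
and that, if $|F_0|,\ldots,|F_{d-1}|\leq1$ and $1\leq l\leq d-1$, then
\begin{align}
|\cS_t(F_0,\ldots,F_{d-1})|&\leq\big(\cC_r(F)-\cC_s(F)\big)^{1/d}&&\text{when }F_l=\E_rF-\E_sF,\label{eq:error}\\
|\cS_t(F_0,\ldots,F_{d-1})|&\leq\omega(\tau/r)&&\text{when }F_l=F-\E_rF.\label{eq:uniform}
\end{align}
These estimates imply the proposition. Namely, $\cS_t(F)-\cS_t(F,\E_sF,\ldots,\E_sF)$ telescopes into $d-1$ terms, the $l$-th of which has
\[ F-\E_sF=(\E_rF-\E_sF)+(F-\E_rF) \]
in position $l$, and $F$ or $\E_sF$ in every other position.

\subsection{The structured part: proof of \eqref{eq:structured}}
The points $x$ within distance $T$ of the boundary of their $s$-cube make up a proportion at most $2dT/s$ of $Q$. For any other $x$, all points $x+t_lUu_l$ lie in the same $s$-cube as $x$, so the integrand equals $F(x)(\E_sF(x))^{d-1}$. Both expressions always lie in $[0,1]$, and $\fint_QF\,(\E_sF)^{d-1}=\cC_s(F)$.

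\subsection{The error part: proof of \eqref{eq:error}}
Bound all factors except $F_l$ by $1$. Since $F_l$ vanishes outside $Q$, the left side of \eqref{eq:error} is at most $\fint_Q|F_l|\leq(\fint_Q|F_l|^d)^{1/d}$. Now use \eqref{eq:convex}.

\subsection{The uniform part: proof of \eqref{eq:uniform}}
\label{subsec:uniform}
The function $H:=F-\E_rF$ vanishes outside $Q$ and satisfies $|H|\leq1$ and $\E_rH=0$. Let $\Gamma\cong\SO(2)$ be the group of rotations that fix $u_i$ for every $i\neq l$. By linear independence, the orbit $\Gamma u_l$ is a circle of some radius $c>0$.

In the definition of $\cS_t$ substitute $UV$ for $U$ and average over $V\in\Gamma$. Only the factor $H$ is affected. Bounding the other factors by $1$, applying Cauchy--Schwarz, and then translating in $x$, we get
\begin{align*}
|\cS_t(F_0,\ldots,F_{d-1})|^2
&\leq R^{-d}\int_{\R^d}\int_{\SO(d)}\Big(\int_\Gamma H(x+t_lUVu_l)\dd V\Big)^2\dd U\dd x\\
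&=\fint_QH(x)\int_{\SO(d)\times\Gamma^2}H\big(x+t_lU(V'-V)u_l\big)\dd U\dd V\dd V'\dd x.
\end{align*}
The random vector $U(V'-V)u_l$ is rotation invariant. Its length is $2c\sin(\theta/2)$ with $\theta$ uniform in $[0,\pi]$, so the length has a density. By polar coordinates the vector itself has a density $K_l\in\textup{L}^1(\R^d)$. The inner integral above is thus $\int H\varphi$, where $\varphi(z):=t_l^{-d}K_l((z-x)/t_l)$. Since $t_l\geq\tau$, inequality \eqref{eq:cancel} gives \eqref{eq:uniform} with
\[ \omega(\rho)^2:=2^d\max_{1\leq l\leq d-1}\ \sup_{h\in[-1/\rho,1/\rho]^d}\|K_l(\cdot+h)-K_l\|_{\textup{L}^1}. \]
Translations are continuous in $\textup{L}^1$, so $\omega(\rho)\to0$ as $\rho\to\infty$. Proposition~\ref{prop:one} is proved.

\section{Products of simplices: proof of Theorem~\ref{thm:products}}
\label{sec:products}
After removing a null set we may assume that $A$ is Borel. Put $D:=d_1+\cdots+d_p$ and fix $0<\delta<\overline{\delta}(A)$. For every $R$ there is a cube $z_R+[0,R)^D$ in which $A$ has density at least $\delta$. Otherwise, covering large cubes by grids of mesh $R$ would give $\overline{\delta}(A)\leq\delta$. Let $f_R$ be the indicator function of $(A-z_R)\cap[0,R)^D$.

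If $\nu_m$ is the law of a random tuple $X_m$ of points in $\R^{d_m}$, we define
\[ \cN_R(\nu_1,\ldots,\nu_p):=\int\prod_{x_1\in X_1}\cdots\prod_{x_p\in X_p}f_R(x_1,\ldots,x_p)\dd\nu_1(X_1)\cdots\dd\nu_p(X_p), \]
where the products run over the entries of the tuples. In position $m$ we use two families of laws, whose dependence on $m$ and $R$ is suppressed.
\begin{itemize}
\item The \emph{simplex} $\sigma_t$ lists the points of $x+U\Delta_m(t)$, where $x\in[0,R)^{d_m}$ and $U\in\SO(d_m)$ are uniform and independent.
\item The \emph{cluster} $\kappa_r$, for $r\leq R$, is obtained by choosing an $r$-cube in $[0,R)^{d_m}$ uniformly and then $d_m$ independent uniform points in that cube.
\end{itemize}
Suppose that all tuples other than $X_m$ are frozen. The integrand then reads $\prod_{x\in X_m}F(x)$, where $F(x)$ is the product of the values of $f_R$ whose $m$-th argument is $x$ and whose other arguments run over the frozen tuples. This $F$ takes values in $[0,1]$, vanishes outside $[0,R)^{d_m}$, and does not depend on $\nu_m$. Moreover,
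\begin{equation}\label{eq:freeze}
\int\prod_{x\in X}F(x)\dd\sigma_t(X)=\cS_t(F),\qquad\int\prod_{x\in X}F(x)\dd\kappa_r(X)=\cC_r(F).
\end{equation}
Therefore the inequalities of Sections~\ref{sec:notation} and \ref{sec:one} can be applied in any one position and then integrated over the remaining tuples.

\subsection{The limit for clusters}
By \eqref{eq:freeze} and \eqref{eq:convex}, the quantity $\cN_R(\kappa_{r_1},\ldots,\kappa_{r_p})$ is nonincreasing in each $r_m$. By \eqref{eq:jensen} and Jensen's inequality, a count with a cluster in position $m$ is at least the $d_m$-th power of the count with a single uniform point of $[0,R)^{d_m}$ in that position. Using this for $m=1,\ldots,p$ in turn gives
\begin{equation}\label{eq:lower}
\cN_R(\kappa_{r_1},\ldots,\kappa_{r_p})\geq\Big(\fint_{[0,R)^D}f_R\Big)^{d_1\cdots d_p}\geq\delta^{d_1\cdots d_p}.
\end{equation}

The counts lie in $[0,1]$ and there are countably many tuples $(r_1,\ldots,r_p)$. A diagonal argument thus provides a sequence $R\to\infty$ along which all the limits
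\[ G(r_1,\ldots,r_p):=\lim_R\cN_R(\kappa_{r_1},\ldots,\kappa_{r_p}) \]
exist. From now on $R$ runs through this sequence. Since $G$ is nonincreasing in each variable,
\begin{equation}\label{eq:limit}
G(r_1,\ldots,r_p)\to M:=\inf G\geq\delta^{d_1\cdots d_p}>0\quad\text{as }\min_mr_m\to\infty.
\end{equation}

\subsection{From clusters to simplices}
For $0\leq m\leq p$ and $\tau\geq1$ set
\[ e_m(\tau):=\sup\ \limsup_R\big|\cN_R(\sigma_{t^1},\ldots,\sigma_{t^m},\kappa_{r_{m+1}},\ldots,\kappa_{r_p})-M\big|, \]
where the supremum is over all parameters such that the coordinates of $t^1,\ldots,t^m$ and the numbers $r_{m+1},\ldots,r_p$ are at least $\tau$. We claim that
\begin{equation}\label{eq:claim}
\lim_{\tau\to\infty}e_m(\tau)=0\quad\text{for }m=0,1,\ldots,p.
\end{equation}

The case $m=0$ is \eqref{eq:limit}. Let $m\geq1$ and assume the claim for $m-1$. Fix parameters allowed in the definition of $e_m(\tau)$, and write $\cN_R[\nu]$ for the corresponding count with $\nu$ placed in position $m$. Put $d:=d_m$, let $\omega$ be the function that Proposition~\ref{prop:one} associates with the $m$-th factor, and let $T$ be the largest coordinate of $t^m$. Take any $r\leq\tau$ and $s\geq r$. We apply the proposition through \eqref{eq:freeze} and integrate over the frozen tuples. By the concavity of the $d$-th root, for all large $R$ we obtain
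\[ \big|\cN_R[\sigma_{t^m}]-\cN_R[\kappa_s]\big|\leq\frac{2dT}{s}+d\big(\cN_R[\kappa_r]-\cN_R[\kappa_s]\big)^{1/d}+d\,\omega\Big(\frac{\tau}{r}\Big). \]
Both $\cN_R[\kappa_r]$ and $\cN_R[\kappa_s]$ have simplices only in the first $m-1$ positions, and all their parameters are at least $r$. Hence each of them differs from $M$ by at most $e_{m-1}(r)+o(1)$ as $R\to\infty$. Let $R\to\infty$, then let $s\to\infty$, and finally take the supremum over the fixed parameters. The result is
\[ e_m(\tau)\leq e_{m-1}(r)+d\big(2e_{m-1}(r)\big)^{1/d}+d\,\omega\Big(\frac{\tau}{r}\Big). \]
Sending first $\tau\to\infty$ and then $r\to\infty$ proves \eqref{eq:claim}.

Now choose $\tau$ with $e_p(\tau)<M$. If all coordinates of $t^1,\ldots,t^p$ are at least $\tau$, then $\cN_R(\sigma_{t^1},\ldots,\sigma_{t^p})>0$ for some $R$. This number is the probability that the random product $\prod_m(x_m+U_m\Delta_m(t^m))$ lies in $(A-z_R)\cap[0,R)^D$. Translating by $z_R$ completes the proof of Theorem~\ref{thm:products}.

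\section{Anisotropic configurations: proofs of Theorems~\ref{thm:simplices}--\ref{thm:trees}}
\label{sec:deductions}
In each case Theorem~\ref{thm:products} will supply a number $\tau$. We take $\lambda_0:=\max_k(\tau/b_k)^{1/a_k}$, so that $t_k:=\lambda^{a_k}b_k\geq\tau$ for all $k$ and all $\lambda\geq\lambda_0$.

\subsection{Simplices}
Regard $u_1,\ldots,u_n$ as vectors in $\R^{n+1}$ and apply Theorem~\ref{thm:products} with $p=1$, $d_1=n+1$, and $t^1=(t_1,\ldots,t_n)$. The point $x:=x_1$ and the vectors $y_k:=t_kU_1u_k$ are as required in Theorem~\ref{thm:simplices}.

\subsection{Rectangular boxes}
\label{subsec:boxes}
Apply Theorem~\ref{thm:products} with $p=n$ and with $d_k=2$, $u_{k,1}=(1,0)$, $t^k=t_k$ for every $k$. The points $x_k$ and the vectors $y_k:=t_kU_ku_{k,1}$ are as required in Theorem~\ref{thm:boxes}.

\subsection{Trees}
For $A\subseteq\R^2$ with $\overline{\delta}(A)>0$ consider the measurable set
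\[ A':=\{(x_1,\ldots,x_n)\in(\R^2)^n:x_1+\cdots+x_n\in A\}. \]
The points with $x_2,\ldots,x_n\in[0,L]^2$ and $x_1+\cdots+x_n\in A\cap(z+[0,L]^2)$ form a subset of $A'$ that has measure $L^{2n-2}|A\cap(z+[0,L]^2)|$ and fits in a cube of side $nL$. Hence $\overline{\delta}(A')\geq n^{-2n}\,\overline{\delta}(A)>0$.

Apply Subsection~\ref{subsec:boxes} to $A'$. For a set of parameters $(x_k,U_k)_{k=1}^n$ of positive measure, all the points
\[ P_I:=x_1+\cdots+x_n+\sum_{k\in I}y_k,\qquad I\subseteq\{1,\ldots,n\}, \]
belong to $A$. If $k$ lies in exactly one of the sets $I$ and $J$, then, with the other parameters fixed, $P_I=P_J$ holds for at most one rotation $U_k$. Discarding a null set, we can thus make the $2^n$ points distinct.

Choose a root of $\mathcal{T}$, let $I(v)$ be the set of edges on the path from the root to $v$, and assign to $v$ the point $P_{I(v)}$. Different vertices receive different points. If the edge $k$ joins $v$ and $w$, then $I(v)$ and $I(w)$ differ exactly in $k$, so the two points are at distance $|y_k|=\lambda^{a_k}b_k$. This proves Theorem~\ref{thm:trees}.

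\section{Closing remarks}
\label{sec:closing}

\subsection{Hypercube graphs}
That trees embed in hypercube graphs was already noted in \cite{K} as a link between Theorems~\ref{thm:boxes} and \ref{thm:trees}, at the price of a higher dimension. Passing through $A'$ removes this price. In fact, the points $P_I$ form a whole hypercube graph in the plane, so we also recover the theorem of Kova\v{c} and Predojevi\'{c} \cite[Theorem~1]{KP}, with $n$ unrelated large edge lengths. The null set argument for distinctness is the same as theirs.

\subsection{Comments on the method}
Power functions played no role: any lengths tending to infinity with $\lambda$ would do. The hypothesis that a simplex with $d$ vertices is placed in $\R^d$ was needed only to produce the circle $\Gamma u_l$, and we have nothing to add about lower dimensions. Finally, the convergence in \eqref{eq:limit} comes with no rate. This costs nothing in Theorems~\ref{thm:simplices}--\ref{thm:trees}, which make no quantitative claim, but our argument does not reproduce the bounds for subsets of the unit cube obtained in \cite{DK22,DS,KP}.

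\end{document}
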